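\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Density of rational subset currents]{A short proof of the density of rational subset currents on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}

\newcommand{\gcn}{\mathcal S\mathrm{Curr}(F_N)}
\newcommand{\CN}{\mathfrak C_N}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Conv}{\mathrm{Conv}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kapovich and Nagnibeda that the multiples of counting currents of finitely generated subgroups are dense in the space $\gcn$ of subset currents on a free group $F_N$. The weights of a current are rounded down to integers, and one greedy gluing procedure turns them into a connected Stallings graph. No approximation theorem for unimodular measures, no rational solutions of the switch equations and no separate argument for sums of counting currents are needed. The proof gives more than density: for every $r$, the radius-$r$ weights of an arbitrary subset current agree with those of a single counting current up to an additive error that depends only on $N$ and $r$.
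\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Bonahon's geodesic currents \cite{Bo86,Bo88} form a completion of the set of weighted closed geodesics on a hyperbolic surface. Their counterparts on a free group $F_N$, studied by Martin \cite{Martin}, complete the set of weighted conjugacy classes of elements. Kapovich and Nagnibeda \cite{KN} passed from elements to subgroups. Let $\CN$ be the space of those closed subsets of $\partial F_N$ that have at least two points. They call an $F_N$-invariant locally finite Borel measure on $\CN$ a \emph{subset current}. Each nontrivial finitely generated subgroup $H\le F_N$ has a \emph{counting current} $\eta_H$, carried by the translates of its limit set, and the currents $\lambda\eta_H$ with $\lambda\ge 0$ are called \emph{rational}. The theory rests on \cite[Theorem~5.8]{KN}, which says that for $N\ge 2$ the rational currents are dense in the space $\gcn$ of all subset currents. The purpose of this paper is to give a simpler proof of that result (Theorem~\ref{thm:dense} below).

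The original proof invokes the work of Elek \cite{Elek} or Bowen \cite{Bow03,Bow09} on approximating invariant random trees by finite graphs, and then modifies those graphs into core graphs. Other proofs of the Bowen--Elek theorem appear in \cite{BLS,BC}. Kapovich \cite{Kap} later gave a direct proof of density, which Sasaki \cite[Section~8]{Sas} reworked on the way to the case of surface groups. This is the simplest proof known to us, and it has three stages. First, the weights of a current, which satisfy linear ``switch'' equations, are replaced by a nearby rational solution of the same equations. Second, after denominators are cleared, this solution is realized exactly by a finite core graph. That graph may be disconnected, so it gives only a sum of counting currents. Third, one shows that such a sum is a limit of rational currents. This is \cite[Proposition~5.2]{KN}, proved by induction on the number of summands, using finite covers and a surgery with several cases.

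We dispense with the first and third stages by giving up exact realization in the second. We round the weights down, take that many vertices of each local pattern, and glue compatible half-edges for as long as possible, subject to one rule:
\begin{center}
\emph{every component must keep at least two unglued half-edges.}
\end{center}
The rule holds at the start because elements of $\CN$ have at least two points. When the process stops, only a bounded number of half-edges remain unglued (Lemma~\ref{lem:glue}), and every component has some of them. Attaching them all to one auxiliary cycle therefore absorbs the rounding error and makes the graph connected at the same time.

As a result we obtain a uniform statement (Theorem~\ref{thm:bounded}). For every $r\ge 1$ there is an explicit constant $C(N,r)$ such that every $\mu\in\gcn$ satisfies
\[
\|\eta_H-\mu\|_r\le C(N,r)
\]
for some nontrivial finitely generated $H\le F_N$. Here $\|\cdot\|_r$ is the $\ell^1$-norm of the vector of radius-$r$ weights. Density follows on applying this to large multiples of $\mu$.

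Several ingredients come from earlier work. Building a finite graph from local patterns that agree on overlaps goes back to Bowen \cite[Section~4]{Bow03} and is used in \cite{Elek,BC,Kap,Sas}. Our patterns and types are essentially the round and semi-round graphs of \cite{Kap}. Rounding of weights with bounded error, for actions of free groups, appears in \cite{Bow10}. An auxiliary cycle labelled by powers of the generators is used in \cite[Lemma~5.6]{KN} to repair vertices that are not folded. What we believe to be new is the gluing rule, together with the observation that it lets one cycle take care of both rounding and connectivity.

Section~\ref{sec:background} contains the standard dictionary between currents, trees and graphs. The facts there can be found in \cite{KN}, but we prove the two lemmas that we need. The whole approximation argument is in Section~\ref{sec:dense}.

\section{Subset currents and core graphs}\label{sec:background}

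\subsection{Conventions regarding trees}

Let $N\ge 2$ and fix a free basis $A$ of $F_N$. Elements of $A^{\pm1}$ are called \emph{letters}. We regard elements of $F_N$ as reduced words and points of $\partial F_N$ as infinite reduced words. The Cayley tree $X$ has an edge labelled $x$ from $g$ to $gx$, for each $g\in F_N$ and each letter $x$. We identify a subtree of $X$ with its vertex set, and write $B_r$ for the set of reduced words of length at most $r$.

Two points of $\partial F_N$ whose longest common prefix has length $k$ are at distance $2^{-k}$. With the resulting Hausdorff metric, the nonempty closed subsets of $\partial F_N$ form a compact ultrametric space, and $\CN$ is an open subspace of it. The space $\gcn$ has the weak-$*$ topology, defined by integrating compactly supported continuous functions on $\CN$.

\begin{conv}
For $S\in\CN$ let $\Conv(S)$ be the union of the geodesic lines in $X$ with both ends in $S$. The map $S\mapsto\Conv(S)$ is an $F_N$-equivariant bijection from $\CN$ to the set of nonempty subtrees of $X$ in which all degrees are at least $2$. Its inverse is $Y\mapsto\partial Y$. We use it to regard elements of $\CN$ as trees, and put
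\[
\mathcal T_1:=\{Y\in\CN : 1\in Y\}.
\]
\end{conv}

Thus $S$ belongs to $\mathcal T_1$ exactly when two of its points begin with different letters. In that case $\Conv(S)$ is the set of all finite prefixes of points of $S$.

\subsection{Weights}

\begin{defn}[Patterns and weights]
Let $r\ge 1$. An \emph{$r$-pattern} is a set of the form $Y\cap B_r$ with $Y\in\mathcal T_1$. Let $\mathcal P_r$ be the finite set of all $r$-patterns. For $P\in\mathcal P_r$ and $\mu,\nu\in\gcn$ put
\begin{gather*}
\Cyl(P):=\{Y\in\mathcal T_1 : Y\cap B_r=P\},\qquad (P;\mu):=\mu(\Cyl(P)),\\
\|\mu-\nu\|_r:=\sum_{P\in\mathcal P_r}\big|(P;\mu)-(P;\nu)\big|.
\end{gather*}
\end{defn}

A pattern is closed under taking prefixes and contains at least two letters. The cylinder $\Cyl(P)$ consists of all closed subsets of $\partial F_N$ whose set of prefixes of length at most $r$ is $P$. So it is a closed ball of radius $2^{-r}$ in the Hausdorff metric, and is compact and open. For each $r$ the cylinders of $r$-patterns partition $\mathcal T_1$. These partitions become finer as $r$ grows, so $\|\mu-\nu\|_r$ is nondecreasing in $r$.

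\begin{lem}\label{lem:conv}
Let $\mu_n,\mu\in\gcn$. If $\|\mu_n-\mu\|_r\to 0$ for every $r\ge1$, then $\mu_n\to\mu$.
\end{lem}

\begin{proof}
The translates of $\mathcal T_1$ are compact and open, and they cover $\CN$. Hence a compactly supported continuous function $f$ on $\CN$ is a finite sum of continuous functions, each supported in one translate. By invariance it suffices to prove $\int f\,d\mu_n\to\int f\,d\mu$ for $f$ supported in $\mathcal T_1$. This holds by assumption for the indicator function of a cylinder, and in particular the masses $\mu_n(\mathcal T_1)$ are bounded. By uniform continuity, $f$ is a uniform limit of linear combinations of such indicator functions, and the lemma follows.
\end{proof}

\subsection{Counting currents}

\begin{defn}[Counting current]
Let $H\le F_N$ be nontrivial and finitely generated. Its \emph{limit set} $\Lambda(H)$ is the set of accumulation points of $H$ in $\partial F_N$, and its \emph{counting current} is the $F_N$-invariant measure
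\[
\eta_H:=\sum_{gH\in F_N/H}\delta_{g\Lambda(H)}.
\]
\end{defn}

This is the form of the definition used in \cite{Sas}. In \cite{KN} one takes the commensurator $H_0$ of $H$, sums the Dirac masses at the limit sets of the conjugates of $H_0$, and multiplies by the finite index $[H_0:H]$. The two measures coincide, because $\Lambda(H_0)=\Lambda(H)$, the subgroup $H_0$ is its own normalizer, and each coset of $H_0$ consists of $[H_0:H]$ cosets of $H$.

\begin{defn}[Core graph]
Let $\Delta$ be a finite nonempty graph, possibly with loops and multiple edges. Suppose that its oriented edges are labelled by letters, with opposite orientations having inverse labels. Following Stallings \cite{Sta}, we call $\Delta$ a \emph{core graph} if at every vertex there are at least two outgoing edges, and these have pairwise distinct labels. For a vertex $v$ let $T(v)\in\mathcal T_1$ be the set of reduced words that label paths starting at $v$.
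\end{defn}

\begin{lem}\label{lem:count}
Let $\Delta$ be a connected core graph, let $o$ be a vertex, and let $H\le F_N$ consist of the elements represented by closed paths at $o$. Then $H$ is nontrivial and finitely generated, $\eta_H\in\gcn$, and for every $P\in\mathcal P_r$
\[
(P;\eta_H)=\#\{v\in V\Delta : T(v)\cap B_r=P\}.
\]
\end{lem}

\begin{proof}
Put $Y=T(o)$. Send $g\in Y$ to the endpoint $o\cdot g$ of the path from $o$ labelled $g$. This makes $Y$ the universal cover of $\Delta$, with deck group $H$ acting by left multiplication. Hence $H\cong\pi_1(\Delta)$ is nontrivial and finitely generated. Also $H\subseteq Y$ and $Y$ lies within bounded distance of $H$, so $\partial Y=\Lambda(H)$. Therefore $\eta_H=\sum_{Hg}\delta_{g^{-1}Y}$, the sum being over right cosets.

We have $g^{-1}Y\in\mathcal T_1$ if and only if $g\in Y$. The cosets $Hg\subseteq Y$ correspond bijectively to the vertices $v=o\cdot g$ of $\Delta$, and then $g^{-1}Y=T(v)$. Thus the restriction of $\eta_H$ to $\mathcal T_1$ is $\sum_{v\in V\Delta}\delta_{T(v)}$. This gives the formula. It also gives local finiteness, since every compact set is covered by finitely many translates of $\mathcal T_1$.
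\end{proof}

\section{Rational currents are dense}\label{sec:dense}

\subsection{Gluing half-edges}

Consider a finite set of vertices with finitely many half-edges attached to them. Suppose that each half-edge has a \emph{type}, and that the set of types carries a fixed-point-free involution $t\mapsto\bar t$. A \emph{gluing} joins a half-edge of some type $t$ and a half-edge of the opposite type $\bar t$ into an edge. A half-edge that has not been glued is \emph{free}.

\begin{lem}\label{lem:glue}
Let $p\ge 2$. Suppose that each vertex carries at least two half-edges, and that the numbers $h(t)$ of half-edges of type $t$ satisfy $|h(t)-h(\bar t)|\le p$ for all $t$. Then there is a sequence of gluings after which
\begin{enumerate}
\item every connected component has at least two free half-edges;
\item there are at most $p$ free half-edges of each type.
\end{enumerate}
\end{lem}

\begin{proof}
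Condition (1) holds at the start. Perform gluings that preserve it until no more are possible, and let $f(t)$ be the number of free half-edges of type $t$ that remain. Then $f(t)-f(\bar t)=h(t)-h(\bar t)$. So if $f(\bar t)=0$, we have $f(t)\le p$.

Otherwise, choose a free half-edge $e$ of type $\bar t$. Gluing $e$ to a half-edge in another component would preserve (1), since each of the two components would still contribute a free half-edge. Hence all free half-edges of type $t$ lie in the component of $e$. If there were three or more of them, gluing one to $e$ would again preserve (1). Thus $f(t)\le 2\le p$.
\end{proof}

\subsection{Approximation with bounded error}

\begin{thm}\label{thm:bounded}
Let $N\ge 2$ and $r\ge 1$. Put $p=\#\mathcal P_r$ and
\[
C(N,r):=p+(8Np^2+4)\,\#B_r .
\]
Then for every $\mu\in\gcn$ there is a nontrivial finitely generated subgroup $H\le F_N$ with $\|\eta_H-\mu\|_r\le C(N,r)$.
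\end{thm}

\begin{proof}
\emph{Step 1: rounding.} For each $P\in\mathcal P_r$ take $\lfloor (P;\mu)\rfloor$ vertices $v$, and put $P_v:=P$ for each of them. Give $v$ one half-edge $(v,x)$ for every letter $x\in P_v$. Thus each vertex carries at least two half-edges.

A \emph{type} is a pair $t=(x,J)$, where $x$ is a letter and $\{1,x\}\subseteq J\subseteq B_r\cap xB_r$. Its opposite is $\bar t=(x^{-1},x^{-1}J)$. The half-edge $(v,x)$ is given the type $(x,P_v\cap xB_r)$, so at most $2Np$ types occur. For $t=(x,J)$ the set
\[
Z_t:=\{Y\in\CN : Y\cap B_r\cap xB_r=J\}
\]
is the disjoint union of the cylinders $\Cyl(P)$ with $P\in\mathcal P_r$ and $P\cap xB_r=J$. The number $h(t)$ of half-edges of type $t$ is the sum of $\lfloor(P;\mu)\rfloor$ over the same patterns. Hence $\mu(Z_t)-p\le h(t)\le\mu(Z_t)$. Since $Z_{\bar t}=x^{-1}Z_t$ and $\mu$ is invariant, it follows that $|h(t)-h(\bar t)|\le p$.

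\smallskip
\emph{Step 2: gluing.} Apply Lemma~\ref{lem:glue}, noting that $p\ge 2$. When $(v,x)$ is glued to $(w,x^{-1})$, label the resulting edge from $v$ to $w$ by $x$. The two types are opposite, which means that $P_w\cap x^{-1}B_r=x^{-1}(P_v\cap xB_r)$. In particular,
\[
xu\in P_v\iff u\in P_w\qquad\text{whenever } u,\,xu\in B_r. \tag{$\ast$}
\]

The number $m$ of half-edges left free is at most $2Np^2$. Choose distinct $a,b\in A$ and add a new cycle $\Theta$ labelled $a^{m+1}b^{m+1}$. Its $a$-arc and its $b$-arc each have $m$ interior vertices. Complete every free half-edge $(v,x)$ to an edge labelled $x$ from $v$ to $\Theta$, using different endpoints for different half-edges. Take the endpoint in the interior of the $b$-arc if $x=a^{\pm1}$, and in the interior of the $a$-arc otherwise.

Call the resulting graph $\Delta$. At a vertex $v\notin\Theta$ the outgoing labels are the letters of $P_v$, each occurring once. At a vertex of $\Theta$ the outgoing labels are distinct by the choice of endpoints. So $\Delta$ is a core graph. It is connected, because every component had a free half-edge and is now joined to $\Theta$. Let $H$ be the subgroup given by Lemma~\ref{lem:count}.

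\smallskip
\emph{Step 3: counting.} We claim that for $0\le k\le r$
\[
d(v,\Theta)>k\quad\Longrightarrow\quad T(v)\cap B_k=P_v\cap B_k, \tag{$\ast\ast$}
\]
where $d$ is the graph distance in $\Delta$. Both sets contain $1$, which settles the case $k=0$. Let $k\ge1$, and consider a reduced word of length at most $k$ with first letter $x$, written as $xu$. If $x\notin P_v$, then $xu$ lies in neither set. If $x\in P_v$, the edge labelled $x$ from $v$ ends at a vertex $w$ with $d(w,\Theta)>k-1$. In particular $w\notin\Theta$, so this edge came from a gluing. By induction and $(\ast)$,
\[
xu\in T(v)\iff u\in T(w)\iff u\in P_w\iff xu\in P_v ,
\]
which proves $(\ast\ast)$.

Now $(P;\eta_H)$ counts the vertices with $T(v)\cap B_r=P$, by Lemma~\ref{lem:count}, while $\lfloor(P;\mu)\rfloor$ counts the vertices $v\notin\Theta$ with $P_v=P$. By $(\ast\ast)$ the two counts can differ only through vertices within distance $r$ of $\Theta$. There are at most $(2m+2)\,\#B_r$ such vertices, and each of them affects the counts for at most two patterns, by at most $1$ each. Rounding changed each of the $p$ weights by less than $1$. Therefore
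\[
\|\eta_H-\mu\|_r\le p+2(2m+2)\,\#B_r\le C(N,r).\qedhere
\]
\end{proof}

\subsection{The density theorem}

\begin{thm}[Kapovich--Nagnibeda]\label{thm:dense}
Let $N\ge 2$. The currents $\lambda\eta_H$, where $\lambda\ge0$ and $H\le F_N$ is nontrivial and finitely generated, form a dense subset of $\gcn$.
\end{thm}

\begin{proof}
Let $\mu\in\gcn$. For $n\ge1$ put $c_n=n\,C(N,n)$, and apply Theorem~\ref{thm:bounded} with radius $n$ to the current $c_n\mu$. This gives a subgroup $H_n$ such that the rational current $\mu_n=c_n^{-1}\eta_{H_n}$ satisfies
\[
\|\mu_n-\mu\|_r\le\|\mu_n-\mu\|_n\le \frac1n\qquad\text{for all } r\le n.
\]
By Lemma~\ref{lem:conv}, $\mu_n\to\mu$.
\end{proof}

\section{Open problems}\label{sec:problems}

Some additive error in Theorem~\ref{thm:bounded} is unavoidable, since counting currents have integer weights. We have not tried to optimize our constant, which is doubly exponential in $r$.

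\begin{prob}
For fixed $N$, determine the growth in $r$ of
\[
\sup_{\mu\in\gcn}\ \inf_{H}\ \|\eta_H-\mu\|_r ,
\]
where $H$ ranges over the nontrivial finitely generated subgroups of $F_N$.
\end{prob}

Sasaki \cite{Sas} proved that rational subset currents are also dense for closed hyperbolic surface groups. Our argument does not cover that case, since an arbitrary gluing need not respect the surface relation.

\begin{prob}
Let $G$ be a closed hyperbolic surface group, and let $f_1,\dots,f_k$ be compactly supported Lipschitz functions on the space of closed subsets of $\partial G$ with at least two points. Can the integrals $\int f_i\,d\mu$ be matched by those of a single counting current, up to an error independent of the subset current $\mu$?
\end{prob}

\end{document}
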